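\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\zb}{{\bar z}}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\nf}{\mathrm{non}}

\begin{document}

\title[Non-integrable Jacobi fields]{Non-integrable Jacobi fields along harmonic 2-spheres in $S^3$ and $S^4$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


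\begin{abstract}
Lemaire and Wood proved that, in every degree $d\geq 3$, some harmonic maps from the 2-sphere to the 3-sphere and the 4-sphere carry Jacobi fields which are not integrable. We write down such a field and prove that it is not integrable by computing one derivative at one branch point. By similarly direct arguments, we reprove their characterization of the non-full maps into the 4-sphere for which this happens.
\end{abstract}

\subjclass[2020]{Primary 58E20, Secondary 53C43}
\keywords{harmonic map; Jacobi field; branch point; Wronskian.}

\maketitle

\section*{Introduction}

The critical points of the energy of maps between Riemannian manifolds are the \emph{harmonic maps}, and the solutions of the linearized harmonic map equation are the \emph{Jacobi fields}. The initial velocity of a smooth family of harmonic maps is a Jacobi field; fields which arise in this way are called \emph{integrable}. For compact real-analytic manifolds, D.~Adams and L.~Simon \cite{AdSi} showed that all Jacobi fields along a map are integrable exactly when the nearby harmonic maps form a manifold having those fields as its tangent space.

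When the domain is $S^2$, all Jacobi fields are integrable if the target is $S^2$ \cite{GuWh} or $\CP^2$ \cite{LeWo1}. However, L.~Lemaire and J.~C.~Wood \cite[\S 3.2]{LeWo2} proved that, \emph{for $n=3,4$ and every $d\geq 3$, some non-full harmonic map $S^2\to S^n$ of degree $d$ has a non-integrable Jacobi field}. They deduced this from a theorem which identifies the non-full maps into $S^4$ having such fields: they are the limits of full harmonic maps, called \emph{collapse points}. Their argument uses the twistor correspondence, J.-L.~Verdier's computation of the dimension of the variety of harmonic maps \cite{Ve}, and the theorem of Adams and Simon. It also uses the relations between eigenfunctions, minimal surfaces in $\RR^3$ and deformations found by S.~Montiel and A.~Ros \cite{MoRo} and by N.~Ejiri and M.~Kotani \cite{EjKo,Ej2,Ko}. We know of no later proof. For domains of positive genus, Q.~Chen, S.~Huang and X.~Xu \cite{ChHuXu} have recently decided which Jacobi fields along a double cover of an equatorial 2-sphere are integrable.

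Our proof rests on the following observation. Every harmonic 2-sphere is weakly conformal, so its derivative $\partial\phi/\partial z$ at a given point lies on the cone of isotropic vectors. At a branch point it is the vertex, and a curve in a cone can leave the vertex only in a direction belonging to the cone. Thus \emph{an integrable Jacobi field has isotropic $z$-derivative at every branch point}. An explicit Jacobi field without this property is obtained by varying a pair of polynomials so that their Wronskian is stationary. This proves the existence theorem for all $n\geq3$ and $d\geq3$ at once, without any classification of harmonic maps, even of those into $S^3$.

In \S\ref{sec:prelims} we fix notation, and in \S\ref{sec:main} we give the proof just described (Theorem \ref{th:main}). In \S\ref{sec:collapse}, which is not needed for that proof, we obtain the whole of the characterization of collapse points (Theorem \ref{th:collapse}). Apart from standard analysis, the only result quoted in its proof is the classical fact that a non-full harmonic 2-sphere in $S^4$ is a rational map onto an equatorial 2-sphere. The results of \cite{LeWo2} on Jacobi fields along full maps are neither used nor reproved.

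Several ingredients come from earlier work. The link between collapse points and critical points of the Wronskian is due to Ejiri \cite{Ej1}, see also \cite[\S 5]{LeWo2}. It is well known that the eigenfunction equation is the linearization of Liouville's equation, see for example \cite{KaZh}. Other sources are indicated where they are used.

\section{Preliminaries}\label{sec:prelims}

\subsection{Harmonic maps and their infinitesimal deformations}

We regard the domain $S^2$ as $\CC\cup\{\infty\}$. Subscripts $z$ and $\zb$ denote derivatives in a local complex coordinate. Let $e_1,\dots,e_{n+1}$ be the standard basis of $\RR^{n+1}$, let $\inn{\cdot,\cdot}$ be the complex-bilinear extension of the inner product, and let $|\cdot|$ be the Hermitian norm.

A smooth map $\phi:S^2\to S^n\subset\RR^{n+1}$ is harmonic if and only if $\phi_{z\zb}$ is everywhere a multiple of $\phi$, that is,
\begin{equation}\label{harmonic}
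\phi_{z\zb}+|\phi_z|^2\phi=0 .
\end{equation}
We say that $\phi$ has \emph{(twistor) degree} $d$ if its energy is $4\pi d$. The zeros of $\dd\phi$ are its \emph{branch points}. By \eqref{harmonic}, the Hopf differential $\inn{\phi_z,\phi_z}\,\dd z^2$ is holomorphic. Since every holomorphic quadratic differential on $S^2$ is zero,
\begin{equation}\label{conformal}
\inn{\phi_z,\phi_z}=0 .
\end{equation}

A \emph{Jacobi field} along $\phi$ is a smooth map $v:S^2\to\RR^{n+1}$ with $\inn{v,\phi}=0$ which satisfies the linearization of \eqref{harmonic}:
\begin{equation}\label{Jacobi}
v_{z\zb}+|\phi_z|^2v+2\Re\inn{v_z,\phi_\zb}\,\phi=0 .
\end{equation}
It is \emph{integrable} if $v=\partial\phi_t/\partial t|_{t=0}$ for a smooth family of harmonic maps $\phi_t:S^2\to S^n$ with $\phi_0=\phi$.

Suppose that $\phi$ has values in $S^2_0=S^n\cap\RR^3$, and write $v=v^T+\sum_{\alpha\geq4}u_\alpha e_\alpha$ with $v^T$ in $\RR^3$. Then \eqref{Jacobi} holds if and only if it holds for $v^T$ and each $u_\alpha$ solves
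\begin{equation}\label{eigen}
u_{z\zb}+|\phi_z|^2u=0 .
\end{equation}
We call the smooth real solutions of \eqref{eigen} on $S^2$ the \emph{eigenfunctions} of $\phi$.

\subsection{Rational maps}

Elements of $\CC^2$ are treated as columns, and $^*$ denotes the conjugate transpose. Identify $\RR^3$ with the traceless Hermitian $2\times2$ matrices, so that $\inn{X,Y}=\frac12\Tr XY$, and put
\[
h(A)=2AA^*-|A|^2I\in\RR^3\qquad(A\in\CC^2).
\]
Then $[A]\mapsto h(A)/|A|^2$ is the usual identification of $\CP^1$ with $S^2_0$.

Let $F$ be a pair of coprime polynomials of maximum degree $d\geq1$. The corresponding rational map
\begin{equation}\label{rational}
\phi=h(F)/|F|^2:S^2\to S^2_0\subset S^n
\end{equation}
is harmonic of degree $d$. In terms of the \emph{Wronskian} $W(F)=\det(F,F')$, its energy density is given by the familiar formula
\begin{equation}\label{Liouville}
\tfrac12|\phi_z|^2=\bigl(\ln|F|^2\bigr)_{z\zb}=\frac{|W(F)|^2}{|F|^4}\,.
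\end{equation}
The second equality is just the identity $|F|^2|F'|^2-|F^*F'|^2=|\det(F,F')|^2$, so it holds for any holomorphic $F$ away from its zeros.

\section{Main results}\label{sec:main}

\subsection{An obstruction at branch points}

\begin{lem}\label{lem:obstruction}
Let $p$ be a branch point of a harmonic map $\phi:S^2\to S^n$, and let $v$ be an integrable Jacobi field along $\phi$. Then $\inn{v_z(p),v_z(p)}=0$.
\end{lem}

\begin{proof}
Let $\phi_t$ be a family of harmonic maps tangent to $v$. As $\phi_z(p)=0$, we have $v_z(p)=\lim_{t\to0}t^{-1}(\phi_t)_z(p)$. By \eqref{conformal}, this is a limit of isotropic vectors.
\end{proof}

\subsection{Explicit non-integrable Jacobi fields}

\begin{lem}\label{lem:eigen}
Let $\phi$ be given by \eqref{rational}, and let $G$ be a pair of polynomials of degree at most $d$ such that
\begin{equation}\label{Wronski}
\det(F,G')+\det(G,F')=0 .
\end{equation}
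Then $u=\Re(F^*G)/|F|^2$ is an eigenfunction of $\phi$.
\end{lem}

\begin{proof}
On dividing $F$ and $G$ by $z^d$, we see that $u$ is smooth at $\infty$. We have $|F+tG|^2=|F|^2(1+2tu)+O(t^2)$, while \eqref{Wronski} says that $W(F+tG)=W(F)+O(t^2)$. Apply the second equality of \eqref{Liouville} to $F+tG$ and differentiate at $t=0$. This gives $2u_{z\zb}=-4u\,|W(F)|^2/|F|^4$, which is \eqref{eigen}.
\end{proof}

\begin{thm}\label{th:main}
For all $n\geq3$ and $d\geq3$, there is a non-full harmonic map $S^2\to S^n$ of degree $d$ with a non-integrable Jacobi field. Namely, let $\phi:S^2\to S^2_0\subset S^n$ be the rational map $z\mapsto(z^d+d-1)/z$, and set
\[
u=\Re\,\frac{d\,z^{d-1}(\zb^{\,d}+d-1)-(d-2)\,\zb}{|z^d+d-1|^2+|z|^2}\,.
\]
Then $v=ue_4$ is a Jacobi field along $\phi$ which is not integrable.
\end{thm}

\begin{proof}
We have $u=\Re w$, where $w=F^*G/|F|^2$ and
\[
F=(z^d+d-1,\ z),\qquad G=(d\,z^{d-1},\ 2-d).
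\]
Since $\det(G,F')=d(d-1)z^{d-1}=-\det(F,G')$, Lemma \ref{lem:eigen} shows that $v$ is a Jacobi field.

At $z=1$ we have $F'=F=(d,1)$ and $G'=G+(d-2)F$. Hence $z=1$ is a branch point of $\phi$, and at that point
\[
w_z=\frac{F^*G'-wF^*F'}{|F|^2}=d-2,\qquad
w_\zb=\frac{(F')^*G-w(F')^*F}{|F|^2}=0 .
\]
Thus $\inn{v_z,v_z}=u_z^2=(d-2)^2/4\neq0$ there. By Lemma \ref{lem:obstruction}, $v$ is not integrable.
\end{proof}

\begin{rem}
(i) For $d=3$, the map $\phi$ is the cubic studied in \cite{MoRo} and \cite[\S 5.3]{LeWo2}. For general $d$, Lemaire and Wood use examples from \cite{Ej1,EjKo}.

(ii) Equation \eqref{conformal}, and so Lemma \ref{lem:obstruction}, holds for any target $N$ isometrically embedded in a Euclidean space. Composition with a totally geodesic immersion $\iota:S^3\to N$ preserves harmonic maps and Jacobi fields. At the branch point $z=1$, the $z$-derivative of $u\,\dd\iota(e_4)$ is $u_z\,\dd\iota(e_4)$, which is not isotropic. Hence this Jacobi field along $\iota\circ\phi$ is not integrable. Taking $S^3\to\RR P^3\subset\CP^3$, we see that the theorem of \cite{LeWo1} on $\CP^2$ fails for $\CP^n$ whenever $n\geq3$.
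\end{rem}

\section{The set of collapse points}\label{sec:collapse}

\subsection{Generalities}

Fix $d\geq1$ and $k\geq2$. Let $\Harm_d\subset C^k(S^2,S^4)$ be the set of harmonic maps of degree $d$. Let $\Harm_d^\nf$ consist of those which are \emph{non-full}, i.e., have image in a hyperplane through the origin. By results of F.~J.~Almgren and E.~Calabi \cite{Al,Ca1,Ca2}, \emph{every map in $\Harm_d^\nf$ takes the form \eqref{rational} after an isometry of $S^4$}. We therefore assume throughout this section that $\phi$ is given by \eqref{rational}.

The functions $\inn{c,\phi}$, $c\in\RR^3$, form a three-dimensional space of eigenfunctions, which we call \emph{linear}. The following facts are known \cite{GuWh,LeWo2}; we include a proof for completeness.

\begin{lem}\label{lem:nonfull}
$\Harm_d^\nf$ is a submanifold of $C^k(S^2,S^4)$. A Jacobi field $v^T+u_4e_4+u_5e_5$ along $\phi$ is tangent to it if and only if $u_4$ and $u_5$ are linear.
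\end{lem}

\begin{proof}
The rational maps of degree $d$ form a complex manifold of dimension $2d+1$. Its tangent space at $\phi$ consists of the holomorphic sections of the line bundle $\phi^{-1}TS^2_0$, which has degree $2d$. So the values at $2d+1$ distinct points, which determine such a map, serve as local coordinates. A non-full map $\psi$ near $\phi$ is specified by a 3-plane in $\RR^5$ and a rational map onto its unit sphere. It depends smoothly on these data, and they are in turn smooth functions of finitely many values of $\psi$, since three suitable values span the plane. Hence $\Harm_d^\nf$ is a submanifold, with tangent space spanned by the holomorphic sections and the infinitesimal rotations of the plane. The latter are the fields $u_4e_4+u_5e_5$ with $u_4,u_5$ linear.

It remains to see that $v^T$ is always holomorphic. By \eqref{harmonic} and \eqref{Jacobi},
\[
\inn{v^T_z,\phi_z}_\zb=-|\phi_z|^2\inn{v^T,\phi}_z=0 .
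\]
So the quadratic differential $\inn{v^T_z,\phi_z}\,\dd z^2$ is zero, and this is the Cauchy--Riemann equation for $v^T$.
\end{proof}

\begin{defn}[cf.\ \cite{LeWo2}]
An eigenfunction is \emph{extra} if it is not linear, and a Jacobi field is \emph{extra} if it is not tangent to $\Harm_d^\nf$. The map $\phi$ is a \emph{collapse point} if it is a limit of full maps in $\Harm_d$. It is a \emph{smooth point} if $\Harm_d$ is a submanifold of $C^k(S^2,S^4)$ near $\phi$.
\end{defn}

\subsection{Eigenfunctions and deformations}

We first show that Lemma \ref{lem:obstruction} detects every extra eigenfunction. The quadratic differential in the proof is that of Montiel and Ros \cite{MoRo}, see also \cite[\S 3]{KaZh}.

\begin{lem}\label{lem:detect}
If $u$ is an eigenfunction and $\dd u=0$ at every branch point of $\phi$, then $u$ is linear.
\end{lem}

\begin{proof}
Away from the finitely many branch points, put $\rho=|\phi_z|^2$, $a=\rho_z/\rho$ and $q=u_{zz}-au_z$. Then $q\,\dd z^2$ is independent of the coordinate, being the $(2,0)$-part of the Hessian of $u$ in the metric induced by $\phi$. By \eqref{Liouville},
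\[
a=W(F)'/W(F)-2\bigl(\ln|F|^2\bigr)_z\,,
\]
and a formula of the same kind holds in the coordinate $1/z$. Thus $a_\zb=-\rho$, and
\[
q_\zb=-(\rho u)_z+\rho u_z+a\rho u=0 .
\]
Near a branch point $p$ we have $a=O(|z-p|^{-1})$ and $u_z=O(|z-p|)$, so $q$ is bounded. Hence $q\,\dd z^2$ extends holomorphically to $S^2$, and $q=0$.

For a real function, the equations $q=0$ and \eqref{eigen} express all second derivatives linearly in terms of the function and its first derivatives. As the complement of the branch points is connected, $u$ is determined by its 1-jet at one point of it. So the eigenfunctions satisfying the hypothesis form a space of dimension at most three, and this space contains the linear ones.
\end{proof}

Next we prove the converse of Lemma \ref{lem:eigen}. In place of a minimal surface with ends at the branch points, we use a map $Y$ which is smooth on all of $S^2$. It is defined by the closed 1-form of the classical Moutard transformation; see \cite{Ka,ChHuXu} for related constructions of conjugate Jacobi fields.

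\begin{lem}\label{lem:converse}
Every eigenfunction $u$ equals $\Re(F^*G)/|F|^2$ for some pair $G$ of polynomials of degree at most $d$ satisfying \eqref{Wronski}.
\end{lem}

\begin{proof}
Since $u\phi_{z\zb}=u_{z\zb}\phi$, the $\RR^3$-valued 1-form $u\,\dd\phi-\phi\,\dd u$ is coclosed. As $S^2$ is simply connected, there is a smooth map $Y:S^2\to\RR^3$ with
\[
\ii Y_z=u_z\phi-u\phi_z,\qquad \ii Y_\zb=u\phi_\zb-u_\zb\phi .
\]
Recalling that $\phi$ and $Y$ are traceless Hermitian matrices, set
\[
M=uI+\ii Y,\qquad G=MF .
\]
Then $\Re(F^*G)=u|F|^2$. Differentiating $\phi F=F$ gives $\phi_\zb F=0$ and $\phi_zF=F'-\phi F'\equiv2F'\pmod F$. Therefore
\[
M_\zb F=0,\qquad M_zF\equiv-2uF'\pmod F .
\]
By the first relation, $G$ is holomorphic on $\CC$; as $M$ is bounded, $G$ is polynomial of degree at most $d$. By the second,
\begin{align*}
\det(F,G')+\det(G,F')&=\det(F,MF')+\det(MF,F')-2u\det(F,F')\\
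&=(\Tr M-2u)\det(F,F')=0 .\qedhere
\end{align*}
\end{proof}

Now write $\RR^5=\RR^3\oplus\CC$, with $e_4,e_5$ corresponding to $1,\ii$. The family below is the twistor projection of a family of horizontal curves used in \cite[\S 3.1]{LeWo2}. That such projections are harmonic goes back to \cite{Ca1,Br}, but it is quickly checked by hand.

\begin{lem}\label{lem:deform}
Let $G$ be as in Lemma \ref{lem:eigen}. Then
\[
\phi_t=\frac{\bigl(h(F)-t^2h(G),\ 2tF^*G\bigr)}{|F|^2+t^2|G|^2}\qquad(t\in\RR)
\]
is a smooth family in $\Harm_d$ with $\phi_0=\phi$ and initial velocity $(0,\,2F^*G/|F|^2)$.
\end{lem}

\begin{proof}
For $x=(A,B)\in\CC^2\oplus\CC^2$, put $H(x)=(h(A)-h(B),\,2A^*B)$. From $\inn{h(A),h(B)}=2|A^*B|^2-|A|^2|B|^2$ we get $|H(x)|=|x|^2$. So $\phi_t=H(f)/|f|^2$, where $f=(F,tG)$, has values in $S^4$. Dividing $f$ by $z^d$ shows that the family is smooth at $\infty$.

Put $j(a,b)=(-\bar b,\bar a)$ on $\CC^2$, so that $(jA)^*B=\det(A,B)$ and $h(jA)=-h(A)$. The antiunitary map $J(A,B)=(jB,jA)$ satisfies $J^2=-I$, $Jx\perp x$ and $H(Jx)=H(x)$. Condition \eqref{Wronski} gives $f'\perp Jf$.

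Fix $z_0\in\CC$. Multiplying $f$ by a suitable function $\exp(cz)$ changes neither $\phi_t$ nor the last relation, and achieves $f'\perp f$ at $z_0$. Then $f,Jf,f',Jf'$ are mutually orthogonal at $z_0$. The five real components of $H$ are Hermitian forms of trace zero, so the sum of $H$ over any unitary basis vanishes. Hence $H(f')=-|f'|^2\phi_t$ at $z_0$; this is trivially true also if $f'(z_0)=0$. Since $\dd|f|^2=0$ at $z_0$, we have there
\[
(\phi_t)_{z\zb}=\frac{H(f')-|f'|^2\phi_t}{|f|^2}=-\frac{2|f'|^2}{|f|^2}\,\phi_t .
\]
So $\phi_t$ is harmonic. It has degree $d$ because the energy is constant along a smooth family of critical points.
\end{proof}

\subsection{Characterization of collapse points}

\begin{thm}[{\cite[\S 3.2]{LeWo2}}]\label{th:collapse}
For $\phi\in\Harm_d^\nf$, the following five conditions are equivalent:

{\rm (i)} $\phi$ is not a smooth point of\/ $\Harm_d$;

{\rm (ii)} $\phi$ is a collapse point;

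{\rm (iii)} some Jacobi field along $\phi$ is extra;

{\rm (iv)} some extra Jacobi field along $\phi$ is integrable;

{\rm (v)} some extra Jacobi field along $\phi$ is not integrable.
\end{thm}

\begin{proof}
Clearly each of (iv) and (v) implies (iii). By Lemma \ref{lem:nonfull}, (iii) holds if and only if $\phi$ has an extra eigenfunction $u$.

(iii) $\implies$ (v). By Lemma \ref{lem:detect}, $u_z\neq0$ at some branch point. By Lemma \ref{lem:obstruction}, the extra field $ue_4$ is not integrable.

(iii) $\implies$ (iv). Take $G$ from Lemma \ref{lem:converse} and put $\tilde u=\Im(F^*G)/|F|^2$. By Lemma \ref{lem:deform}, the extra field $ue_4+\tilde ue_5$ is integrable.

(iii) $\implies$ (i). Reflecting the last coordinate shows that $ue_4-\tilde ue_5$ is integrable too. If $\phi$ were a smooth point, the tangent space would contain both fields, and hence $ue_4$. This would then be the velocity of a $C^1$ curve of harmonic maps in $C^k(S^2,S^4)$. The proof of Lemma \ref{lem:obstruction} applies unchanged to such a curve, and gives a contradiction.

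(i) $\implies$ (ii). If $\phi$ is not a collapse point, then $\Harm_d$ coincides near $\phi$ with the submanifold $\Harm_d^\nf$.

(ii) $\implies$ (iii). Let full maps $\phi_m\in\Harm_d$ converge to $\phi$. The components of $\phi_m$ span a five-dimensional space of solutions of $\Delta g=|\dd\phi_m|^2g$, where $\Delta$ is the non-negative Laplacian of the round sphere. Choose an $L^2$-orthonormal basis of this space. Its members are bounded in $W^{1,2}$ independently of $m$, since $\int|\dd g|^2=\int|\dd\phi_m|^2g^2$. Along a subsequence they converge, weakly in $W^{1,2}$ and strongly in $L^2$, to five orthonormal weak solutions of $\Delta g=|\dd\phi|^2g$. By elliptic regularity these are eigenfunctions of $\phi$, and they cannot all be linear.
\end{proof}

For maps into $S^3$, which are in particular non-full maps into $S^4$, the condition at the branch points settles integrability completely.

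\begin{cor}
Regard $\phi$ as a map into $S^3$. A Jacobi field $v^T+ue_4$ along it is integrable if and only if $\dd u$ vanishes at every branch point. In particular, $\phi$ has a non-integrable Jacobi field in $S^3$ if and only if it is a collapse point in $S^4$.
\end{cor}

\begin{proof}
By the proof of Lemma \ref{lem:nonfull}, $v^T$ is tangent to a family of rational maps. If $v^T+ue_4$ is also integrable, then applying Lemma \ref{lem:obstruction} to both fields gives $u_z^2=0$ at the branch points. Conversely, this condition makes $u$ linear by Lemma \ref{lem:detect}, and composing those rational maps with suitable rotations of $S^3$ integrates $v^T+ue_4$. So non-integrable fields exist exactly when extra eigenfunctions do, and Theorem \ref{th:collapse} gives the last assertion.
\end{proof}

\begin{rem}
(i) The compact-open topology, used in \cite{LeWo2}, agrees on $\Harm_d$ with the $C^k$ topology. Indeed, for $\phi,\psi\in\Harm_d$, integration by parts gives
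\[
\int|\dd(\psi-\phi)|^2=\tfrac12\int\bigl(|\dd\psi|^2+|\dd\phi|^2\bigr)|\psi-\phi|^2 .
\]
So uniform convergence implies $W^{1,2}$ convergence, and the small-energy estimate of \cite{SaUh} then gives smooth convergence.

(ii) Condition (i) of Theorem \ref{th:collapse} may equally be read in the complex algebraic structure of \cite{Ve}. In that structure, $\Harm_d$ consists of two closed subvarieties glued along the manifold $\Harm_d^\nf$, and they are exchanged by reflection of the last coordinate. At a collapse point $\phi$, neither contains a neighbourhood of $\phi$, so the variety is locally reducible and hence singular. Near any other non-full map it coincides with $\Harm_d^\nf$.

(iii) The bound $d\geq3$ in Theorem \ref{th:main} is sharp for maps of the form \eqref{rational}, cf.\ \cite{MoRo,KaZh}. For an arbitrary eigenfunction, the differential $q\,\dd z^2$ of Lemma \ref{lem:detect} has at worst simple poles at the branch points. If $d\leq2$ there are at most two of these, so $q=0$ and the eigenfunction is linear.
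\end{rem}

\end{document}
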